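\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\lk}{\ell k}
\newcommand{\wh}{\widehat}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The signature formula for the Casson-Lin invariant]{A short proof of the signature formula for the multivariable Casson-Lin invariant}
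\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\'enard and Conway expressed the multivariable Casson-Lin invariant of a two-component link with linking number one in terms of multivariable signatures. We give a short proof of their formula. A crossing change is undone by a straight-line homotopy of quaternions, and its effect on the invariant is read off from a single determinant. The proof works for every linking number, including zero.
\end{abstract}
\maketitle

\section{Introduction}

Lin discovered that the signature of a knot counts representations: with suitable signs, the conjugacy classes of irreducible $\SU(2)$ representations of the knot group with traceless meridians add up to half the signature~\cite{Lin}. Herald~\cite{Herald} and Heusener-Kroll~\cite{HK} let the trace vary and obtained the Levine-Tristram signature. By prescribing one trace for each component of a link $L$, B\'enard and Conway defined the \emph{multivariable Casson-Lin invariant} $h_L$. Their main theorem~\cite[Theorem 1.1]{BC} computes $h_L$ from the multivariable signature $\sigma_L$ of Cimasoni-Florens~\cite{CF} when $L$ has two components and linking number one. Liu and Saveliev~\cite{LS} reached all nonzero linking numbers by adding a computation for torus links to the crossing change formula of~\cite{BC}.

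\medbreak
The purpose of this article is to give a simpler proof, which needs no assumption on the linking number.

\begin{theorem}\label{thm:Main}
Let $L$ be an oriented link with two ordered components. Given $\alpha=(\alpha_1,\alpha_2)$ in $(0,\pi)^2$, put $\omega_k=e^{2i\alpha_k}$, and suppose that the Alexander polynomial $\Delta_L$ is nonzero at the four points $(\omega_1^{\pm1},\omega_2^{\pm1})$. Then
\begin{equation}\label{eq:Main}
h_L(\alpha)=-\frac12\left(\sigma_L(\omega_1,\omega_2)+\sigma_L(\omega_1,\omega_2^{-1})\right).
\end{equation}
\end{theorem}

As in~\cite{Lin,HK,BC}, we compare the effect of a crossing change on the two sides. In those papers, the left hand side is studied by projecting to a pillowcase, following arcs into its punctures, and converting their limiting slopes into Alexander polynomials through a series of identities between minors. We replace this analysis by one observation. A full twist acts on a pair $(X,Y)$ of unit quaternions as conjugation by $XY$, so it is joined to the identity by the conjugations by
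$$(1-s)+sXY,\qquad s\in[0,1].$$
Along this homotopy, the count can only change when an irreducible solution branches off an abelian one. Branching is detected by a determinant which, up to a nonzero factor, is
$$(1-s)\nabla_L\pm s\nabla_{L'},$$
where $\nabla_L$ and $\nabla_{L'}$ are the Conway potential functions before and after the twist. So it occurs at most once at each abelian solution, according to the sign of $\nabla_{L'}/\nabla_L$. The same sign governs the change of the signature.

The homotopy applies equally to crossings between different components. Consequently, the Hopf links are the only base cases, and neither link homotopy nor invariance under the second Markov move is needed. We prove~\eqref{eq:Main} for every braid representing $L$, and independence of the braid follows. The case of linking number zero, which the method of~\cite{LS} does not reach, appears to be new.

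\begin{remark}\label{rem:Credit}
No result of~\cite{BC} or~\cite{LS} is used. We rely on the Conway-Estier formula for $\nabla_L$~\cite{CE}, on basic properties of $\sigma_L$ from~\cite{CF}, and on the Torres formula~\cite{Torres}; each is stated where it is needed. Several ideas are borrowed. The induction on crossing changes is Lin's. Our homotopy is a reparametrized twist flow of Goldman~\cite{Goldman}, and circle actions of this kind are used to undo squared Dehn twists in~\cite{Seidel}. Counting the branches that leave the abelian representations is central to Herald's gauge theoretic proof for knots~\cite{Herald}, and the rescaling with which we find them is standard in bifurcation theory~\cite{CR}.
\end{remark}

In Section~\ref{sec:Invariant}, we recall the definition of $h_L$ and linearize at the abelian representations. Section~\ref{sec:Crossing} contains the crossing change formula. In Section~\ref{sec:Signature}, we compare it with the signature and prove Theorem~\ref{thm:Main}.

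\section{The multivariable Casson-Lin invariant}\label{sec:Invariant}

This section sets up the intersection problem. Subsection~\ref{sub:Definition} recalls the definition from~\cite{BC}, Subsection~\ref{sub:Circle} reduces the symmetry group to a circle, and Subsection~\ref{sub:Abelian} deals with the abelian representations.

\subsection{The invariant of a braid}\label{sub:Definition}
We begin with notation and orientation conventions.
\medbreak

We view $\SU(2)$ as the group of unit quaternions $x+z\bj$, where $x,z\in\C$ and $\bj z=\bar z\bj$. The $2$-sphere of those with real part $\cos\phi$ is denoted by $\mS_\phi$. The generator $\sigma_k$ of the braid group $B_n$ is a positive crossing. It acts on the right on the free group on $x_1,\dots,x_n$ by $x_k\mapsto x_kx_{k+1}x_k^{-1}$ and $x_{k+1}\mapsto x_k$, fixing the other generators. For $\beta\in B_n$, evaluating the words $x_1\beta,\dots,x_n\beta$ gives a diffeomorphism $f_\beta$ of $\SU(2)^n$, and $f_{\beta\gamma}=f_\beta\circ f_\gamma$. The map $f_\beta$ commutes with conjugation and preserves the product $\Phi(X)=X_1\cdots X_n$. Its fixed points are the representations of the group of the closure of $\beta$.

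From now on, this closure is a link $L=K_1\cup K_2$, and $c_k\in\{1,2\}$ is the index of the component containing the $k$-th strand. Given $\alpha\in(0,\pi)^2$, the map $f_\beta$ preserves $R=\mS_{\alpha_{c_1}}\times\dots\times\mS_{\alpha_{c_n}}$. The diagonal $\Lambda$ of $R\times R$ and the graph $\Gamma_\beta$ of $f_\beta$ both lie in
$$H=\{(X,Y)\in R\times R\mid \Phi(X)\Phi(Y)^{-1}=1\}.$$
Removing the tuples whose entries all commute and dividing by $\SO(3)$ gives manifolds $\wh\Lambda$ and $\wh\Gamma_\beta$ of dimension $2n-3$, inside a manifold $\wh H$ of dimension $4n-6$.

An orientation of $R$ orients $\Lambda$ and $\Gamma_\beta$ through the first projection. We orient $\mathfrak{su}_2$ by $(i,\bj,\bk)$. The fiber $H$ and the three quotients are then oriented by the rule that the base precedes the fiber. Any other ordering convention changes all intersection numbers by one overall sign; ours gives the sign of~\cite{BC}, see Remark~\ref{rem:Sign}.

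\begin{definition}[\cite{BC}]
When $\wh\Lambda\cap\wh\Gamma_\beta$ is compact, $h_\beta(\alpha)$ is the algebraic intersection number $\langle\wh\Lambda,\wh\Gamma_\beta\rangle_{\wh H}$. The invariant $h_L(\alpha)$ is $h_\beta(\alpha)$ for any braid $\beta$ with closure $L$.
\end{definition}

Conjugate braids give the same number. Indeed, $f_\gamma\times f_\gamma$ carries the three spaces of $\beta$ to those of $\gamma\beta\gamma^{-1}$, preserves the orientation of $H$, and has the same effect on the orientations of the diagonal and of the graph.

\subsection{Reduction to a circle action}\label{sub:Circle}
We now use conjugation to fix the last coordinate.
\medbreak

Put $m=n-1$, $b=\alpha_{c_n}$ and $M=\mS_{\alpha_{c_1}}\times\dots\times\mS_{\alpha_{c_m}}$. Conjugation by the unit complex numbers defines a circle action on $M$. Its fixed points, which we call \emph{poles}, are the tuples $(e^{ia_1},\dots,e^{ia_m})$ with $a_k=\pm\alpha_{c_k}$. Near a pole, we use the $\bj$-components $z=(z_1,\dots,z_m)\in\C^m$ as coordinates. Thus
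\begin{equation}\label{eq:Chart}
X_k=e^{ia_k}+z_k\bj-\frac{i|z_k|^2}{2\sin a_k}+O(|z_k|^4),
\end{equation}
and the circle acts by scalar multiplication. Let $\wh M$ be the quotient of the complement of the poles.

Every orbit in $H$ contains points with $X_n=e^{ib}$, unique up to the circle action, and $Y_n$ is determined by the other coordinates. Hence $\wh H$ is the quotient of the zero set of
$$\psi\colon M\times M\to\R,\qquad \psi(X,Y)=\re\left(Y_m^{-1}\cdots Y_1^{-1}X_1\cdots X_me^{ib}\right)-\cos b,$$
with the fixed points of the circle removed. The diagonal $\wh\Lambda$ is a copy of $\wh M$. If $f\colon R\to R$ commutes with conjugation and preserves $\Phi$, then the first $m$ coordinates of $f(X,e^{ib})$ define an equivariant map $F\colon M\to M$ with $\psi(X,F(X))=0$. We call $F$ the \emph{reduction} of $f$. Note that $F(X)=X$ if and only if $f$ fixes $(X,e^{ib})$. The reduction of $f_\beta$ is denoted by $F_\beta$.

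Let $\theta_X\colon T_XM\to\R$ be the derivative of $\psi(X,\cdot)$ at $X$. With $P=X_1\cdots X_m$, it is $\sin b$ times the $i$-component of $P^{-1}dP$. It is nonzero unless $X$ is a pole. To see this, vary only the last entry $X_k$ which is not a complex number: the vectors $X_k^{-1}dX_k$ fill the plane orthogonal to the axis of $X_k$, and this plane is not orthogonal to $i$. So $\psi$ is a submersion along the diagonal away from the poles, and $(v,w)\mapsto w-v$ identifies the normal bundle of $\wh\Lambda$ in $\wh H$ with $\ker\theta$.

Choose an orientation of $M$, and orient $\wh M$ and $\ker\theta$ by
\begin{equation}\label{eq:Orientations}
TM=T\wh M\oplus\R\xi=\R\eta\oplus\ker\theta,
\end{equation}
where $\xi$ generates the circle action and $\theta(\eta)>0$. Reversing the orientation of $M$ reverses both of these orientations, so it does not affect intersection numbers.

\begin{lemma}\label{lem:Reduction}
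The integer $h_\beta(\alpha)$ is the intersection number of the map $\wh M\to\wh H$, $[X]\mapsto[X,F_\beta(X)]$, with the co-oriented submanifold $\wh\Lambda$.
\end{lemma}
\begin{proof}
This map parametrizes $\wh\Gamma_\beta$, so only the sign has to be checked. At a point with $X_n=e^{ib}$, let $\mathfrak o\subset TR$ be the tangent space to the $\SO(3)$-orbit, and let $\mathfrak b$ be a complement of $\nu=\ker d\Phi$. Both $\mathfrak o$ and $\mathfrak b$ are oriented as copies of $\mathfrak{su}_2$. Orient the normal space $\nu$ by $T\wh H=T\wh\Lambda\oplus\nu$. Since $\Phi(Y)$ is inverted in the equation of $H$, our conventions give
$$T\Lambda\oplus TR=T(R\times R)=-(\mathfrak b\oplus T\wh\Lambda\oplus\nu\oplus\mathfrak o)=T\Lambda\oplus\mathfrak b\oplus\nu.$$
Therefore $TR=T\wh\Lambda\oplus\mathfrak o=\mathfrak b\oplus\nu$. Now $TR=TM\oplus\C\bj$, where $\C\bj$ is the tangent plane of $\mS_b$. The maps $v\mapsto[v,e^{ib}]$ and $v\mapsto\Phi^{-1}d\Phi(v)=e^{-ib}v$ are complex linear automorphisms of $\C\bj$. So this summand accounts for the oriented plane $(\bj,\bk)$ in both $\mathfrak o$ and $\mathfrak b$. The remaining vector $i$ gives $\xi$ and $\eta$ respectively, and we obtain~\eqref{eq:Orientations}.
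\end{proof}

\subsection{Abelian representations and the potential function}\label{sub:Abelian}
In this subsection, we linearize $F_\beta$ at the poles, and deduce that $h_\beta$ is defined and locally constant.
\medbreak

For $\varepsilon\in\{\pm1\}^2$, put $\omega_\varepsilon=(\omega_1^{\varepsilon_1},\omega_2^{\varepsilon_2})$. Let $U_L$ be the open set of those $\alpha$ for which all four $\Delta_L(\omega_\varepsilon)$ are nonzero. On tuples of complex numbers, $f_\beta$ acts through the permutation of $\beta$. Hence $F_\beta$ fixes exactly two poles, namely the poles $p_\varepsilon$ given by $a_k=\varepsilon_{c_k}\alpha_{c_k}$, for $\varepsilon$ in
$$\mathcal E=\{\varepsilon\in\{\pm1\}^2\mid\varepsilon_{c_n}=1\}.$$

The Conway potential function $\nabla_L(t_1,t_2)$ is a Laurent polynomial which equals $\Delta_L(t_1^2,t_2^2)$ up to a unit and takes real values on the torus. For $\omega\in(S^1\setminus\{1\})^2$, we write $\omega^{1/2}$ for the pair of square roots with positive imaginary parts.

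Let $\mathcal B$ be the matrix of Fox derivatives $\partial(x_k\beta)/\partial x_l$, evaluated at $x_k=t_{c_k}^2$. Using the generators $x_1\cdots x_k$ instead, we obtain a conjugate matrix which is block triangular, with diagonal blocks the reduced Gassner matrix $\overline{\mathcal B}$ and $1$. With $T=t_{c_1}\cdots t_{c_n}$, the formula of Conway and Estier~\cite[Theorem 1.1]{CE} reads
\begin{equation}\label{eq:CE}
(T-T^{-1})\,\nabla_L(t_1,t_2)=\pm\langle\beta\rangle\det(\overline{\mathcal B}-I).
\end{equation}
Here $\langle\beta\rangle$ is a monomial with $\langle\sigma_m^2\beta\rangle=(t_{c_m}t_{c_n})^{-1}\langle\beta\rangle$, and the sign depends only on $n$. (The crossing convention of~\cite{CE} is the mirror of ours, which only changes this sign.)

\begin{lemma}\label{lem:Determinant}
The derivative $A$ of $F_\beta$ at $p_\varepsilon$ is complex linear, and for $(t_1,t_2)=\omega_\varepsilon^{1/2}$ we have
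$$\det(A-I)=\pm\,T\,(1-t_{c_n}^{-2})\,\langle\beta\rangle^{-1}\,\nabla_L(t_1,t_2),$$
with a sign that depends only on $n$.
\end{lemma}
\begin{proof}
To first order, $X_k=(1+w_k\bj)e^{ia_k}$ with $w_k=e^{ia_k}z_k$, and
$$(1+w\bj)e^{ia}\,(1+w'\bj)e^{ia'}=\bigl(1+(w+e^{2ia}w')\bj\bigr)e^{i(a+a')}.$$
This is the product rule of Fox calculus. So, as observed by Long~\cite{Long}, the derivative of $f_\beta$ in the coordinates $w_k$ is $\mathcal B$. Thus $\det(A-I)$ is the $(n,n)$ entry of the adjugate of $\mathcal B-I$.

We compute this entry over $\mathbb Q(t_1,t_2)$. The matrix $\mathcal B$ fixes the column $v=(1-t_{c_k}^2)_k$ by the fundamental formula of Fox calculus. It fixes the row $\ell=(t_{c_1}^2\cdots t_{c_{k-1}}^2)_k$ because $\beta$ fixes $x_1\cdots x_n$. Hence the adjugate of $\mathcal B-I$ is $\kappa\,v\ell$ for some scalar $\kappa$. Taking traces gives $\det(\overline{\mathcal B}-I)=\kappa(1-T^2)$, so $\kappa=\pm T^{-1}\langle\beta\rangle^{-1}\nabla_L$ by~\eqref{eq:CE}. The required entry is $\kappa v_n\ell_n=\kappa T^2(t_{c_n}^{-2}-1)$. This proves the formula as an identity of Laurent polynomials, which we may then evaluate.
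\end{proof}

\begin{lemma}\label{lem:LocallyConstant}
The function $h_\beta$ is defined and locally constant on $U_L$.
\end{lemma}
\begin{proof}
Identify each $\mS_\phi$ with $S^2$ by $Q\mapsto\cos\phi+Q\sin\phi$, so that $F_\beta$ and $\psi$ are smooth families of maps on fixed manifolds. For $\alpha\in U_L$, Lemma~\ref{lem:Determinant} shows that $A-I$ is invertible at both fixed poles. By the inverse function theorem, each pole has a punctured neighborhood without fixed points of $F_\beta$, and it can be chosen uniformly for nearby $\alpha$. So the intersection points stay in a compact subset of $\wh M$. Since $\theta\neq0$, the spaces $\wh H$ form a smooth family near $\wh\Lambda$, and the homotopy invariance of intersection numbers applies.
\end{proof}

\section{The effect of a crossing change}\label{sec:Crossing}

Let $\beta'=\sigma_m^2\beta$ and let $L'$ be its closure. The two twisted strands may or may not belong to the same component. The aim of this section is the following formula. Subsection~\ref{sub:Homotopy} constructs a homotopy from $F_\beta$ to $F_{\beta'}$, and Subsection~\ref{sub:Count} counts the solutions that it creates.

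\begin{proposition}\label{prop:Crossing}
Suppose that $\alpha\in U_L\cap U_{L'}$ and $\alpha_{c_m}+\alpha_{c_n}\neq\pi$. If $q_\varepsilon$ denotes the real number $\nabla_{L'}(\omega_\varepsilon^{1/2})/\nabla_L(\omega_\varepsilon^{1/2})$, then
$$h_{\beta'}(\alpha)-h_\beta(\alpha)=\frac12\sum_{\varepsilon\in\mathcal E}\left(\varepsilon_{c_m}-\sgn q_\varepsilon\right).$$
\end{proposition}

\begin{remark}\label{rem:Sign}
When $c_m=c_n$, the right hand side is the number of negative $q_\varepsilon$. This is the crossing change formula of~\cite[Proposition 5.10]{BC}, with the same sign.
\end{remark}

\subsection{The homotopy}\label{sub:Homotopy}
We define the homotopy and compute its linearization at the poles.
\medbreak

For $Y\in R$ and $s\in[0,1]$, put
$$g_s=(1-s)+sY_mY_n.$$
This quaternion is nonzero, because $Y_mY_n=-1$ would force $\alpha_{c_m}+\alpha_{c_n}=\pi$. Let $\tau_s\colon R\to R$ conjugate $Y_m$ and $Y_n$ by $g_s$ and leave the other entries alone. The map $\tau_s$ commutes with conjugation, preserves $Y_mY_n$, and fixes all abelian tuples. Moreover, $\tau_0$ is the identity and $\tau_1=f_{\sigma_m^2}$. So the reductions $F_s$ of $\tau_s\circ f_\beta$ form a homotopy from $F_\beta$ to $F_{\beta'}$ which is stationary at the poles.

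Fix $\varepsilon\in\mathcal E$ and set $\delta=\varepsilon_{c_m}$ and $a=\delta\alpha_{c_m}$. Let $A_s$ be the derivative of $F_s$ at $p_\varepsilon$; it is complex linear by equivariance. A dot denotes the derivative in $s$, and $e_m$ is the last basis vector of $\C^m$.

\begin{lemma}\label{lem:Linear}
The matrices $A_s$ have the following properties.
\begin{enumerate}
\item If $\delta q_\varepsilon>0$, then $A_s-I$ is invertible for all $s\in[0,1]$. If $\delta q_\varepsilon<0$, then it is singular for exactly one $s$, and $0<s<1$.
\item If $A_su=u$ with $u\neq0$, then $A_s-I$ induces an isomorphism $\C^m/\C u\to\C^m/\C e_m$. Furthermore, $u_m\neq0$ and $\dot A_su$ is a positive multiple of $ie^{ia}u_me_m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $Y=f_\beta(X,e^{ib})$ and $Y^s=\tau_s(Y)$. The first $m-1$ rows of $A_s-I$ do not depend on $s$, and they are linearly independent because $A_0-I$ is invertible. To find the last row, expand to first order at $p_\varepsilon$:
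$$Y_m=e^{ia}+w\bj,\qquad Y_m^s=e^{ia}+w_s\bj,\qquad g_s=\lambda_s+s\zeta\bj.$$
Here $\lambda_s=(1-s)+se^{i(a+b)}\neq0$, while $w$ and $\zeta$ do not depend on $s$. Comparing $\bj$-components in $Y_m^sg_s=g_sY_m$ gives $\bar\lambda_sw_s=\lambda_sw-2is\zeta\sin a$. So $\bar\lambda_s$ times the last row of $A_s-I$ is affine in $s$, and hence so is $\bar\lambda_s\det(A_s-I)$. At $\omega_\varepsilon^{1/2}$ we have $t_{c_m}t_{c_n}=\delta e^{i(a+b)}$. Lemma~\ref{lem:Determinant} therefore gives $\det(A_1-I)=\delta\lambda_1q_\varepsilon\det(A_0-I)$, and
$$\bar\lambda_s\det(A_s-I)=\bigl((1-s)+s\,\delta q_\varepsilon\bigr)\det(A_0-I).$$
This proves (1).

Now let $A_su=u$ with $u\neq0$. The first $m-1$ rows of $A_s-I$ have common kernel $\C u$, which gives the isomorphism in (2). The function $s'\mapsto\bar\lambda_{s'}(A_{s'}-I)u$ is affine, and it vanishes at $s$ but not at $0$. Hence $\dot A_su\neq0$. Finally, $\dot g_s\bar g_s$ differs from $Y_mY_n=Y^s_mY^s_n$ by a real number, so
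$$\dot Y_m^s=[\dot g_sg_s^{-1},Y_m^s]=|g_s|^{-2}\,Y_m^s\,[Y_n^s,Y_m^s].$$
When $X$ leaves $p_\varepsilon$ in the direction $u$, the first $m$ entries of $Y^s$ agree with $X$ to first order. Since $\Phi$ is preserved, $Y_n^s=e^{ib}$ to first order as well. The linear term of $\dot Y_m^s$ is thus
$$|\lambda_s|^{-2}e^{ia}[e^{ib},u_m\bj]=2|\lambda_s|^{-2}\sin b\cdot ie^{ia}u_m\,\bj.$$
This is the stated formula for $\dot A_su$, and it shows that $u_m\neq0$.
\end{proof}

\subsection{Counting at the poles}\label{sub:Count}
It remains to see that the linearized problem accounts for the whole change in $h$.

\begin{proof}[Proof of Proposition~\ref{prop:Crossing}]
Remove the region $|z|<r$ around each pole from $\wh M$. This leaves a compact manifold $\wh M_r$, with one boundary component $\CP^{m-1}$ for each pole. For small $r$, its interior contains all the fixed points of $F_0$ and $F_1$ in $\wh M$. Consider the map
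$$G\colon[0,1]\times\wh M_r\to\wh H,\qquad G(s,[X])=[X,F_s(X)].$$
Its restriction to the boundary has intersection number zero with $\wh\Lambda$.

To compute the contribution of a pole $p$, we may give $M$ the complex orientation of the chart at $p$. Since $\xi=iz$, rule~\eqref{eq:Orientations} orients $\wh M$ by the radial vector $z$ followed by the complex orientation of $\CP^{m-1}$. The outward normal of $\wh M_r$ is $-z$. So the corresponding part of the boundary of $[0,1]\times\wh M_r$ is $[0,1]\times\CP^{m-1}$ with its standard orientation. If $I_p$ denotes the intersection number of this part with $\wh\Lambda$, Lemma~\ref{lem:Reduction} gives
\begin{equation}\label{eq:Boundary}
h_{\beta'}(\alpha)-h_\beta(\alpha)=-\sum_pI_p.
\end{equation}
If $F_\beta$ does not fix $p$, then $I_p=0$ for small $r$. The proposition thus follows from the next claim, in which we keep the notation of Lemma~\ref{lem:Linear}.

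\begin{claim}
For $p=p_\varepsilon$ and small $r$, we have $I_p=0$ if $\delta q_\varepsilon>0$, and $I_p=-\delta$ if $\delta q_\varepsilon<0$.
\end{claim}

Rescale the chart at $p$ by setting
$$F^r_s(z)=r^{-1}F_s(rz),\qquad\psi^r(z,w)=r^{-2}\psi(rz,rw).$$
Both families extend smoothly to $r=0$, because $F_s(0)=0$ and $\psi$ is an even function vanishing at the origin. We have $F_s^0=A_s$. Now $I_p$ is the intersection number of the map $(s,[z])\mapsto[z,F_s^r(z)]$, where $|z|=1$, with the diagonal in $\{\psi^r=0\}/S^1$. At $r=0$, the intersection points are the pairs $(s,[u])$ with $A_su=u$. If $\delta q_\varepsilon>0$, there are none, and by compactness there are none for small $r$.

If $\delta q_\varepsilon<0$, Lemma~\ref{lem:Linear} gives exactly one such pair. When $X$ and $Y$ differ only in their last entries, $\psi(X,Y)=\re(Y_m^{-1}X_me^{ib})-\cos b$. By~\eqref{eq:Chart}, the quadratic part of this function is
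$$\frac{\sin(b-a)\,|z_m|^2-\sin(a+b)\,|w_m|^2}{2\sin a}+\re(e^{ib}\bar z_mw_m).$$
So the derivative $\theta^0$ of $\psi^0(u,\cdot)$ at $u$ satisfies
$$\theta^0(\mu e_m)=-\frac{\sin b}{\sin a}\re(e^{-ia}\bar u_m\mu)\qquad\text{for }\mu\in\C.$$
As $u_m\neq0$ and $\sgn(\sin a)=\delta$, the form $\theta^0$ is positive on $\eta=-\delta e^{ia}u_me_m$. In particular, near $(u,u)$ the hypersurfaces $\{\psi^r=0\}$ form a smooth family for small $r\geq0$.

At $r=0$, the derivative of our map normal to the diagonal sends $\partial_s$ to $\dot A_su$, and acts as $A_s-I$ on $T_{[u]}\CP^{m-1}=u^\perp$. By Lemma~\ref{lem:Linear}(2), the pair $(\eta,\dot A_su)$ is a real basis of $\C e_m$ with sign $-\delta$, and $A_s-I$ induces a complex linear isomorphism $u^\perp\to\C^m/\C e_m$. By~\eqref{eq:Orientations}, the intersection is therefore transverse with sign $-\delta$. The implicit function theorem and compactness show that for small $r$ there is still exactly one intersection point, with the same sign.

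This proves the claim. In both cases $-I_p=\frac12(\delta-\sgn q_\varepsilon)$, and we conclude by~\eqref{eq:Boundary}.
\end{proof}

\section{Comparison with the multivariable signature}\label{sec:Signature}

In Subsection~\ref{sub:Signature}, we recall how the signature behaves under a crossing change. Theorem~\ref{thm:Main} is then proved in Subsection~\ref{sub:Proof}.

\subsection{Signatures and crossing changes}\label{sub:Signature}
The material of this subsection is due to Cimasoni and Florens~\cite{CF}.
\medbreak

A C-complex for $L$ is a connected union of Seifert surfaces for $K_1$ and $K_2$ which meet only in clasps. Pushing its cycles off in the four possible ways gives generalized Seifert matrices $V^\varepsilon$. For $\omega\in(S^1\setminus\{1\})^2$, the integer $\sigma_L(\omega)$ is the signature of the Hermitian matrix
$$\mathcal H(\omega)=\sum_{\varepsilon\in\{\pm1\}^2}(1-\bar\omega_1^{\varepsilon_1})(1-\bar\omega_2^{\varepsilon_2})V^\varepsilon.$$
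It satisfies $\sigma_L(\bar\omega)=\sigma_L(\omega)$. It vanishes for the Hopf links, which have contractible C-complexes. Where $\Delta_L(\omega)\neq0$, it is locally constant~\cite[Corollary 4.2]{CF} and satisfies~\cite[Lemma 5.7]{CF}
\begin{equation}\label{eq:Mod4}
\sigma_L(\omega)\equiv2+\lk(K_1,K_2)+\sgn\nabla_L(\omega^{1/2})\pmod4.
\end{equation}

The next lemma is a form of the local relations in~\cite[Section 5]{CF}. For $c_m=c_n$, the argument is the one in~\cite[Lemma 6.2]{BC}.

\begin{lemma}\label{lem:Signature}
Let $L$ and $L'$ be the closures of $\beta$ and $\sigma_m^2\beta$, and suppose that $\Delta_L(\omega)\Delta_{L'}(\omega)\neq0$. With $q=\nabla_{L'}(\omega^{1/2})/\nabla_L(\omega^{1/2})$, we have
$$\sigma_{L'}(\omega)-\sigma_L(\omega)=\begin{cases}\sgn q-1&\text{if }c_m=c_n,\\ \sgn q&\text{if }c_m\neq c_n.\end{cases}$$
\end{lemma}
\begin{proof}
The linking number increases by $0$ in the first case and by $1$ in the second, so the formula holds modulo $4$ by~\eqref{eq:Mod4}. The link $L'$ arises from $L$ by making a negative crossing positive, and we use the usual C-complexes adapted to this crossing~\cite[Section 5]{CF}.

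If $c_m=c_n$, they differ by a full twist in a band. This lowers one diagonal entry of each $V^\varepsilon$ by $1$, so it lowers one diagonal entry of $\mathcal H(\omega)$ by $|1-\omega_1|^2|1-\omega_2|^2$. Hence $\sigma_{L'}(\omega)-\sigma_L(\omega)$ lies in $[-2,0]$. If $c_m\neq c_n$, they differ by one clasp (see also~\cite[proof of Theorem 3.1]{CCZ}). This adds one row and one column to $\mathcal H(\omega)$, so the difference lies in $[-1,1]$. In each case, the congruence determines the difference.
\end{proof}

\subsection{Conclusion of the proof}\label{sub:Proof}
We join any braid to a braid whose closure is a Hopf link, keeping the Alexander polynomial nonzero along the way.

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Call a braid $\beta$ with two-component closure $L$ \emph{admissible} if $\Delta_L$ is not identically zero. In that case $U_L$ is dense in $(0,\pi)^2$. By Lemma~\ref{lem:LocallyConstant} and the symmetry of $\sigma_L$, the function
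$$E_\beta(\alpha)=h_\beta(\alpha)+\frac12\left(\sigma_L(\omega_1,\omega_2)+\sigma_L(\omega_1,\omega_2^{-1})\right)=h_\beta(\alpha)+\frac12\sum_{\varepsilon\in\mathcal E}\sigma_L(\omega_\varepsilon)$$
is locally constant on $U_L$. It is unchanged when $\beta$ is conjugated, and we must show that it vanishes.

Define a \emph{positive twist} to be a conjugate of $\sigma_m^2$, and a \emph{negative twist} to be a conjugate of $\sigma_m^{-2}$. Suppose that two admissible braids $\beta$ and $\beta'$ differ by left multiplication by a twist. We assert that $E_\beta$ vanishes identically if and only if $E_{\beta'}$ does. After conjugating both braids, and exchanging them if necessary, we have $\beta'=\sigma_m^2\beta$. The sum $\sum_{\varepsilon\in\mathcal E}\varepsilon_{c_m}$ equals $2$ if $c_m=c_n$ and $0$ otherwise. So Proposition~\ref{prop:Crossing} and Lemma~\ref{lem:Signature} give $E_{\beta'}(\alpha)=E_\beta(\alpha)$ for all $\alpha\in U_L\cap U_{L'}$ with $\alpha_{c_m}+\alpha_{c_n}\neq\pi$. These $\alpha$ are dense, and the assertion follows by local constancy.

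Assume first that $\lk(K_1,K_2)>0$. Let $k$ be the number of strands of $K_1$, and put
$$\beta_0=\sigma_1\cdots\sigma_{k-1}\,\sigma_k^2\,\sigma_{k+1}\cdots\sigma_{n-1}.$$
Its closure is the positive Hopf link, whose group is abelian and whose signature vanishes. Hence $E_{\beta_0}=0$. After conjugating $\beta$, we may assume that it has the same permutation and the same sequence $(c_1,\dots,c_n)$ as $\beta_0$. Then $\beta\beta_0^{-1}$ is a pure braid, and so it is a product of twists. Using $xy=y(y^{-1}xy)$, we move all the negative twists to the left of the positive ones.

Now pass from $\beta_0$ to $\beta$ by applying these twists one at a time. The linking number starts at $1$, does not decrease during the positive twists, and then does not increase until it reaches $\lk(K_1,K_2)$. It is therefore positive throughout. By the Torres formula~\cite{Torres}, the value of the Alexander polynomial at $(1,1)$ is the linking number up to sign. So every braid along the way is admissible, and $E_\beta=0$.

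If $\lk(K_1,K_2)<0$, the same argument applies with $\sigma_k^{-2}$ in place of $\sigma_k^2$ and with the negative twists applied first. Finally, if $\beta$ is admissible and $\lk(K_1,K_2)=0$, one positive twist between the two components gives a braid whose closure has linking number one. By the first case and the assertion above, $E_\beta=0$ once more.
\end{proof}

\end{document}
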